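\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}

\newcommand\R{\mathbb{R}}
\newcommand\Len{\operatorname{Len}}
\newcommand\Lk{\operatorname{Lk}}
\newcommand\conv{\operatorname{conv}}
\newcommand\setm{\smallsetminus}
\newcommand\half{\tfrac12}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Ropelength of the Borromean Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ropelength of the Borromean rings is conjectured to be about $58.006$.
We raise the lower bound from $12\pi\approx37.70$ to
$12\pi+18\arcsin\frac89>57.4$. For rope whose bending radius is at least
its diameter, we solve the problem exactly: the unique minimizer is the
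piecewise circular configuration of Cantarella, Kusner and Sullivan, of
length $12\pi+24\arcsin\frac34$. Both bounds apply to every three-component
link with vanishing linking numbers and nonzero triple linking number.
\end{abstract}

\section*{Introduction}

What shape do the Borromean rings take when they are pulled tight? A link
has \emph{unit thickness} if its open normal tube of radius one is
embedded. The least length of such a link in a given link type is the
\emph{ropelength} of that type, and a link achieving it is \emph{tight}.

Cantarella, Kusner and Sullivan~\cite{CKS} proved that tight links exist
and found infinite families of them. In their examples each component is a
convex plane curve, as short as it can be while encircling its neighbors,
so the components can be estimated one at a time. The Borromean rings do
not fit this pattern. No two of them are linked, and in the best known
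configurations each ring is pinched at the middle so that the next one can
be shorter. The lower bound obtained in~\cite{CKS} is $12\pi\approx37.70$,
and we know of no published improvement. The same paper exhibits a
configuration, now called $B_2$, with ropelength about $58.05$. Its three
components lie in perpendicular planes, and each is made of four circular
arcs of radius~$2$. Cantarella, Fu, Kusner, Sullivan and
Wrinkle~\cite{CFKSW} later constructed a slightly shorter critical
configuration $B_0$, with ropelength about $58.006$, which is believed to
be tight.

We have two main results. The first (Theorem~\ref{thm:main}) is that the
ropelength of the Borromean rings is at least
\[
 12\pi+18\arcsin\tfrac89=57.407\ldots,
\]
which determines it to about one percent.

The second concerns stiff rope, for which the curvature is bounded
separately from the thickness~\cite{BR,CFKS}. A rope of unit thickness
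wrapped around another strand bends with radius~$2$. Suppose it can bend no
more sharply than this. The tight chains of~\cite{CKS} satisfy this
condition, and so does~$B_2$. We prove that for such rope $B_2$ is the
global minimizer, and the only one (Theorems~\ref{thm:main}
and~\ref{thm:unique}). To our knowledge, this is the first exact solution
of a ropelength problem for a nontrivial closed link whose linking numbers
all vanish. We do not prove that $B_0$ is tight for ordinary rope; that
conjecture remains open.

The proofs assume no symmetry or planarity. They are organized around
\emph{waists}: a waist of one component is a shortest chord that cuts it
into two loops linking a second component. The triple linking number
forces a disk spanning one ring to be punctured at two points at least as
far apart as the ends of a waist of another ring. Thus a narrow waist costs
its own component some length, and saves length for the component that
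encircles it. Section~\ref{sec:lobe} gives a sharp inequality measuring
both effects, and in Section~\ref{sec:bounds} we show that the costs cover
the savings when we go around the three rings. There is one other possible
arrangement, in which two rings both encircle the third. It is handled in
Section~\ref{sec:two}.

Several of our tools come from earlier work. Cones and planar unfoldings
were applied to ropelength in~\cite{CKS}. Our essential chords are a
linking-number version of the essential secants of Kuperberg~\cite{Kup},
which Denne, Diao and Sullivan~\cite{DDS} used to bound the ropelength of
knots. Estimating an arc by the angle it subtends around a unit ball goes
back to Ortel's solution of the Gehring link problem
(see~\cite{CFKSW}) and is also central to~\cite{DDS}.

\section{Links of Borromean Type and Their Waists}

We say that a link $L=A\cup B\cup C$ has \emph{Borromean type} if its
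pairwise linking numbers vanish and Milnor's triple linking number is
nonzero. The letters $X,Y,Z$ will stand for the three components in any
order.

Let $G=\pi_1(\R^3\setm(Y\cup Z))$, and call a loop in the complement of
$Y\cup Z$ \emph{negligible} if it lies in the normal subgroup $[[G,G],G]$.
Modulo this subgroup, $X$ is the commutator of the two meridians raised to
the triple linking number, up to sign, and that commutator has infinite
order~\cite{Mil}. So in a link of Borromean type, no component is
negligible in the complement of the other two.

Except in the statements of Theorems~\ref{thm:main} and~\ref{thm:unique},
we shrink everything by a factor of two, so that the rope has unit
\emph{diameter}. Fix $\sigma\in\{\half,1\}$. From now on, $L$ is a link of
Borromean type with thickness at least $\half$ and curvature at most
$1/\sigma$. For $\sigma=\half$ the curvature bound follows from the
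thickness, so this is the case of ordinary rope. We use the following
properties; see \cite[Sections 1 and 2]{CKS}.
\begin{itemize}
\item[(T1)] Points on different components are at least distance $1$ apart.
\item[(T2)] Each component is $C^{1,1}$, and its unit tangent turns through
an angle of at most $s/\sigma$ along an arc of length $s$.
\item[(T3)] Points of $L$ at distance less than $1$ are joined by an arc of
$L$ of length less than $\pi/2$.
\end{itemize}

Suppose $x,x'\in X$ and $|x-x'|<2$. The union of the open unit balls
around $x$ and $x'$ is contractible, misses $Y\cup Z$, and contains every
path of length less than $2$ from $x$ to $x'$. All such paths are therefore
homotopic to the chord $xx'$ in the complement of $Y\cup Z$.

We call such a chord \emph{$Y$-essential} if an arc of $X$ from $x$ to
$x'$, closed up by the chord, has nonzero linking number with $Y$. Since
$\Lk(X,Y)=0$, it does not matter which arc we use. Put $w_*:=15/16$, and
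define
\[
 w(X,Y):=\inf\Big(\{w_*\}\cup
   \big\{\half|x-x'| : xx'\text{ is a $Y$-essential chord of }X\big\}\Big).
\]
The cutoff $w_*$ is chosen to suit the estimates of
Section~\ref{sec:bounds}.

\begin{lemma}\label{lem:waist}
We have $w(X,Y)\ge\half$. If $w(X,Y)<w_*$, then $X$ has a shortest
$Y$-essential chord, and any such chord is perpendicular to $X$ at both
ends.
\end{lemma}
\begin{proof}
By (T3), a chord of length less than $1$ is homotopic to an arc of $X$ in
the complement of $Y$, so it is not essential. Chords of length less than
$2$ miss $Y$, so among them the essential ones form an open and closed set.
Hence the infimum is attained, and a chord attaining it is a local minimum
of distance on $X\times X$.
\end{proof}

When $w(X,Y)<w_*$, we call any shortest $Y$-essential chord a
\emph{$Y$-waist} of $X$. It divides $X$ into two arcs, the \emph{lobes}.
The next lemma is the source of all our essential chords.

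\begin{lemma}\label{lem:punctures}
Let $\phi\colon D\to\R^3\setm Z$ be a continuous map of a closed disk.
Suppose its boundary loop $\gamma$ misses $Y$, has $\Lk(\gamma,Y)=0$, and
is not negligible. Then the set $\phi^{-1}(Y)$ of punctures splits into two
nonempty classes with the following property. If a path in $D$ joins
punctures of different classes, then its image, closed up along $Y$, has
nonzero linking number with~$Z$. In particular, this image has length at
least $2w(Y,Z)$.
\end{lemma}
\begin{proof}
Fix a base point on $\gamma$ and a path from it to $Y$. This defines a
meridian $\eta\in G$ of $Y$. Let $\zeta$ be a meridian of $Z$. To each
puncture we associate a loop, which runs through the disk from the base
point to the puncture, continues along $Y$, and returns by the fixed path.
Label the puncture with the linking number of this loop and~$Z$. The label
is well defined, because $\phi(D)$ misses $Z$ and $\Lk(Y,Z)=0$.

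Suppose all the labels equal $k$. This remains true after a small
perturbation making $\phi$ transverse to $Y$. Then $\gamma$ is a product of
elements $g_i\eta^{\epsilon_i}g_i^{-1}$, one for each puncture, where
$\Lk(g_i,Z)=k$ and $\sum\epsilon_i=\Lk(\gamma,Y)=0$. Modulo $[[G,G],G]$, a
conjugate $g\eta g^{-1}$ depends only on the homology class of $g$, so each
factor is congruent to $\zeta^k\eta^{\epsilon_i}\zeta^{-k}$. Thus $\gamma$
is negligible, a contradiction.

So at least two labels occur. Take the punctures with one particular label
as the first class, and the rest as the second. For the last assertion,
note that an image path of length less than $2$ is homotopic to its chord,
which is then a $Z$-essential chord of $Y$.
\end{proof}

\section{Planar Comparison Disks}

Reshetnyak's majorization theorem~\cite{Resh} (see also~\cite{AKP}) says
the following. For any rectifiable closed curve $\Gamma$ in a complete
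CAT(0) space, there is a compact convex set $\Omega\subset\R^2$ and a
$1$-Lipschitz map from $\Omega$ to that space which takes $\partial\Omega$
to $\Gamma$, preserving arclength. We call this map a \emph{comparison
disk} for $\Gamma$. A straight segment of $\Gamma$ must correspond to a
straight segment of $\partial\Omega$ of the same length.

\begin{lemma}\label{lem:through}
Given a rectifiable closed curve in $\R^3$ and a segment joining two of its
points, there is a comparison disk whose image contains the segment.
\end{lemma}
\begin{proof}
The segment splits the curve into two closed curves. Take a comparison disk
for each, and glue the two convex sets along the sides corresponding to the
segment. By Reshetnyak's gluing theorem~\cite{AKP}, the result $N$ is
CAT(0), and it has a $1$-Lipschitz map to $\R^3$. Now take a comparison
disk in $N$ for the outer boundary curve. Topologically $N$ is a subset of
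the plane, and each point of the common side lies on this curve or is
enclosed by it. So the image of the new disk contains the common side, and
we compose it with the map to $\R^3$.
\end{proof}

We first use these disks to estimate loops made partly of chords.

\begin{lemma}\label{lem:neck}
Let $\Gamma$ be a closed curve made of arcs of $X$ of total length $\ell$
and chords of $X$ of lengths $2c_i<2$.
\begin{itemize}
\item[(a)] If $\Gamma$ has nonzero linking number with $Y$ or $Z$, then
$\ell\ge2\pi-2\sum\arcsin c_i$.
\item[(b)] If some comparison disk for $\Gamma$ meets both $Y$ and $Z$, then
$\ell\ge2\pi+2-2\sum\arcsin c_i$. This holds in particular if $\Gamma$ has
nonzero linking number with both.
\end{itemize}
\end{lemma}
\begin{proof}
Choose points $q_1,q_2\in\Omega$ mapping to $Y\cup Z$. In case (a) we take
$q_1=q_2$. In case (b) we take one for each component, so that
$|q_1-q_2|\ge1$. These are interior points of $\Omega$, at distance at
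least $1$ from the parts of $\partial\Omega$ that map to $X$.

Replace each straight side corresponding to a chord by the minor arc of a
unit circle with the same endpoints, bulging outward. Its length is
$2\arcsin c_i$. We claim this arc misses the open unit disk around $q_j$.
Its endpoints do, so otherwise it would meet the unit circle around $q_j$
in two points $p$ and $p'$. Then $q_j=p+p'-c$, where $c$ is the center of
the arc. But $c$ lies strictly on the inner side of the line containing the
straight side, while $p$ and $p'$ lie on that line or beyond it. So $q_j$
would lie strictly beyond the line, contrary to $q_j\in\Omega$.

The new closed curve therefore winds around both open unit disks. Its
length $\ell+2\sum\arcsin c_i$ is at least the perimeter $2\pi+2|q_1-q_2|$
of their convex hull.
\end{proof}

Next we show that every component is long enough to encircle a waist of
one of the other two.

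\begin{proposition}\label{prop:perimeter}
We have $\Len(X)\ge2\pi+4\min\{w(Y,Z),w(Z,Y)\}$.
\end{proposition}
\begin{proof}
Write $w$ for the minimum, and suppose the inequality fails. Take a
comparison disk $\Omega$ for $X$, and let $P_Y$ and $P_Z$ be the preimages
of $Y$ and $Z$. They are compact, and they are at least distance $1$ from
each other and from $\partial\Omega$. They are not both empty, since $X$ is
not negligible. The unit neighborhood of $K:=\conv(P_Y\cup P_Z)$ lies in
$\Omega$, so $K$ has perimeter less than $4w<4$. It follows that $K$ has
diameter less than $2w$ and lies in a disk of some radius $r<1$.

We claim that $\conv P_Y$ and $\conv P_Z$ are disjoint. Otherwise a
(possibly degenerate) triangle with vertices in $P_Y$ meets one with
vertices in $P_Z$. If two of their edges cross, then $K$ contains a convex
quadrilateral with all sides of length at least $1$, which is impossible.
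If not, a vertex of one triangle is a convex combination
$p=\sum t_ip_i$ of the vertices of the other. Writing $c$ for the center of
the disk, we get
\[
 1\le\sum t_i|p_i-p|^2\le\sum t_i|p_i-c|^2\le r^2,
\]
which is again impossible.

So we can cut $\Omega$ along a line into two convex pieces, one missing
$P_Z$ and the other missing~$P_Y$. (If one of the two sets is empty, no cut
is needed.) Each boundary loop has linking number zero with the component
that its disk misses. Since $X$ is the product of the two loops, both have
linking number zero with both $Y$ and $Z$. At least one of them is not
negligible. Lemma~\ref{lem:punctures}, with $Y$ and $Z$ interchanged if
necessary, now gives two points of $K$ at distance at least $2w$, a
contradiction.
\end{proof}

\section{The Length of a Lobe}\label{sec:lobe}

Proposition~\ref{prop:perimeter} ignores the extra length that $X$ needs
if it has a waist of its own. To see what this should be, consider a planar
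model for half of a lobe. It starts at $(a,0)$ heading upward, turns right
through an angle $\beta$ on a circle of radius $\sigma$, and then turns
left on the unit circle around $(0,m)$ until it reaches the vertical axis.
The two arcs fit together when
\[
 \cos\beta=\frac{a+\sigma}{1+\sigma},\qquad m=(1+\sigma)\sin\beta .
\]
The model then has length $\frac\pi2+(1+\sigma)\beta$, and its inflection
point is at distance $\rho\le1$ from the origin, where
\begin{equation}\label{eq:rho}
 \rho^2=\cos^2\beta+\sigma^2\sin^2\beta=m^2+1-2m\sin\beta .
\end{equation}
We regard $\beta$, $m$ and $\rho$ as functions of $a\in[\half,1)$. In this
range $(a+\sigma)^2>\sigma(1+\sigma)$, which can be written in either of
the forms
\begin{equation}\label{eq:range}
 \frac{\sigma}{a+\sigma}<\cos\beta,\qquad m\sin\beta<1 .
\end{equation}

Now let $xx'$ be a waist of $X$ of length $2a$. Put its midpoint at the
origin $o$, so that $x=ae$ and $x'=-ae$ for a unit vector $e$. Fix one of
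the lobes. By Lemma~\ref{lem:neck} its length exceeds $\pi>2\sigma\beta$.
Its subarcs of length $\sigma\beta$ starting at $x$ and at $x'$ will be
called the \emph{initial arcs}. Let $p$ and $p'$ be their other endpoints.

\begin{lemma}\label{lem:initial}
The initial arcs lie within distance $\rho$ of $o$. If $v$ and $v'$ are
unit vectors making an angle of at most $2\beta$, then
$\ip pv+\ip{p'}{v'}\le2m\cos\beta$.
\end{lemma}
\begin{proof}
Measure latitude on the unit sphere with $e$ as the north pole, and let
$v$ have latitude $\lambda\in[-\frac\pi2,\frac\pi2]$. By
Lemma~\ref{lem:waist} and (T2), the unit tangent at arclength $s$ from $x$
has latitude at most $s/\sigma$ in absolute value. So every point $y$ of
the initial arc at $x$ satisfies
\begin{equation}\label{eq:S}
 \ip yv\le S(\lambda):=a\sin\lambda+
   \int_0^{\sigma\beta}\cos\big((|\lambda|-s/\sigma)_+\big)\,ds .
\end{equation}
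For $\lambda<0$ we have $S(\lambda)<S(-\lambda)$. For $\lambda\ge0$,
integration gives
\[
 S(\lambda)=\begin{cases}
 (a+\sigma)\sin\lambda+\sigma(\beta-\lambda), & 0\le\lambda\le\beta,\\
 \cos\beta\sin\lambda+\sigma\sin\beta\cos\lambda, & \beta\le\lambda\le\pi/2.
 \end{cases}
\]
By \eqref{eq:range}, $S$ increases on $[0,\beta]$, reaching
$S(\beta)=m\cos\beta$. On $[\beta,\frac\pi2]$ it is at most $\rho$. Thus
$S\le\rho$ everywhere. The same argument applies at $x'$, and this proves
the first assertion.

For the second, let $v'$ have latitude $-\lambda'$, so that
$\ip{p'}{v'}\le S(\lambda')$. The hypothesis gives
$\bar\lambda:=\half|\lambda+\lambda'|\le\beta$. The integral in
\eqref{eq:S} is an even, concave function of $\lambda$, and
$\sin\lambda+\sin\lambda'\le2\sin\bar\lambda$. Hence
$S(\lambda)+S(\lambda')\le2S(\bar\lambda)\le2S(\beta)$.
\end{proof}

In the model, the lobe wraps around a point at distance $m$ from the
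origin. For a point at any distance $b>0$, our bound on half the length of
the lobe will be
\[
 h(a,b):=\frac\pi2+\sigma\beta+\begin{cases}
 \arcsin\dfrac{b^2+1-\rho^2}{2b}, & b\le m,\\[2ex]
 \beta+(b-m)\cos\beta, & b\ge m.
 \end{cases}
\]
This is defined on the interval of $b$ for which the formula makes sense.
By \eqref{eq:rho}, the two expressions agree at $b=m$. The first is convex
in $b$, since it is an increasing convex function of a convex function, and
its slope at $b=m$ is $\sigma/(a+\sigma)$. By \eqref{eq:range}, then,
$h(a,\cdot)$ is convex with a corner at $m$, and
\begin{equation}\label{eq:support}
 h(a,b)\ge\frac\pi2+(1+\sigma)\beta+k(b-m)
 \qquad\text{whenever}\quad\frac{\sigma}{a+\sigma}\le k\le\cos\beta .
\end{equation}

\begin{lemma}\label{lem:lobe}
Suppose a point $q\in Y\cup Z$ lies on the segment from $o$ to a point $t$
of the lobe, and let $b=|q|$. Then the lobe has length at least $2h(a,b)$.
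\end{lemma}
\begin{proof}
Since the waist misses $Y\cup Z$, we have $b>0$. Put $n=q/b$. Because
$|t|\ge b+1>\rho$, the point $t$ lies between $p$ and $p'$ on the lobe. For
any point $y$ of the lobe, let $d(y)=|y-q|\ge1$, and let
$\omega(y)\in[0,\pi]$ be the angle between $y-q$ and $n$. Then
$\omega(t)=0$. Writing $d=d(p)$, the law of cosines and
Lemma~\ref{lem:initial} give
\begin{equation}\label{eq:cosines}
 -\cos\omega(p)=\frac{b^2+d^2-|p|^2}{2bd}\ge\frac{b^2+d^2-\rho^2}{2bd}.
\end{equation}

First suppose $b\le m$. Then $b^2-\rho^2\le2m\sin\beta-1<1$, so the right
side of \eqref{eq:cosines} is strictly increasing for $d\ge1$. It follows
that $h(a,b)$ is defined and that
\[
 \omega(p)\ge\frac\pi2+\arcsin\frac{b^2+1-\rho^2}{2b}.
\]
The arc from $p$ to $t$ stays outside the open unit ball around $q$, so its
length is at least $\omega(p)$. Adding the initial arc, we find that the
arc from $x$ to $t$ has length at least $h(a,b)$. So does the arc from $x'$
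to $t$.

Now suppose $b\ge m$. The convex function $b^2+d^2-2bd\sin\beta$ of $(b,d)$
equals $\rho^2$ at $(m,1)$, and both its partial derivatives are positive
there. So it is at least $\rho^2$ for $b\ge m$ and $d\ge1$. By
\eqref{eq:cosines}, this means $\omega(p)\ge\omega_0:=\frac\pi2+\beta$.

Consider the continuous function equal to $\omega$ where
$\omega\le\omega_0$, and to $\omega_0+d\sin(\omega-\omega_0)$ where
$\omega\ge\omega_0$. In the region $d\ge1$ its gradient has norm at most
$1$, and it vanishes at $t$. Hence the arc from $p$ to $t$ has length at
least
\[
 \omega_0+d(p)\sin\big(\omega(p)-\omega_0\big)=\omega_0+b\cos\beta-\ip pv .
\]
Here $v$ is the unit vector at angle $\beta$ from $n$ in a half-plane that
is bounded by the line $\R n$ and contains $p$. The same estimate holds for
$p'$, with a vector $v'$ also at angle $\beta$ from $n$. Adding the two
estimates and the two initial arcs, and applying Lemma~\ref{lem:initial},
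we get a length of at least
$2\sigma\beta+2\omega_0+2(b-m)\cos\beta=2h(a,b)$.
\end{proof}

To find suitable points $q$, we cone $X$ from the midpoint of its waist.

\begin{proposition}\label{prop:waist}
Suppose $a=w(X,Y)<w_*$. Then either
\[
 \Len(X)\ge4\pi+2-4\arcsin a,
\]
or $\Len(X)\ge4h(a,b)$ for some $b\ge w(Y,Z)$.
\end{proposition}
\begin{proof}
Take any $Y$-waist, and form the cone over $X$ from its midpoint $o$. The
cone over each lobe is bounded by that lobe and the waist, so it meets $Y$.

Suppose the cone meets $Z$, on a segment from $o$ to some point of a lobe.
By Lemma~\ref{lem:through}, the loop formed by this lobe and the waist has
a comparison disk meeting $Z$. This disk also meets $Y$. Applying
Lemma~\ref{lem:neck}(b) to this lobe, and Lemma~\ref{lem:neck}(a) to the
other, gives the first alternative.

If the cone misses $Z$, then Lemma~\ref{lem:punctures} applies to it. Both
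halves of the cone contain punctures and both classes are nonempty, so we
can find punctures $q_1$ and $q_2$ lying in different halves and also in
different classes. The path from $q_1$ through $o$ to $q_2$ then has length
$2b:=|q_1|+|q_2|\ge2w(Y,Z)$. By Lemma~\ref{lem:lobe} and convexity,
\[
 \Len(X)\ge2h(a,|q_1|)+2h(a,|q_2|)\ge4h(a,b).\qedhere
\]
\end{proof}

\section{Components with Two Waists}\label{sec:two}

The Borromean rings can also be tied with two short convex rings, both
encircling a third ring shaped like the seam of a baseball. The third ring
then has waists of both kinds. We show here that such a ring is long. For
$a\in[\half,w_*]$, define
\[
 r(a):=\sqrt{a^2+\tfrac1{25}(1+a/\sigma)},\qquad
 E(a):=\arcsin r(a)-\tfrac15 .
\]
Note that $a<r(a)<1$ for both values of $\sigma$, and that $r$ and $E$ are
convex.

\begin{proposition}\label{prop:two}
If $u=w(X,Y)$ and $v=w(X,Z)$ are both less than $w_*$, then
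\[
 \Len(X)\ge4\pi+4-4E(u)-4E(v).
\]
\end{proposition}
\begin{proof}
Let $xx'$ be a $Y$-waist and $yy'$ a $Z$-waist. We will use the estimates
$E(a)\ge\arcsin a-\frac15>\frac15$.

If $xx'$ is also $Z$-essential, then Lemma~\ref{lem:neck}(b) applies to
both its lobes. This gives $\Len(X)\ge4\pi+4-4\arcsin u$, which is stronger
than our claim. The same reasoning applies if $yy'$ is $Y$-essential. So we
may assume that the lobes of $xx'$, closed up by their chord, link only
$Y$, and that those of $yy'$ link only $Z$.

In the next two cases we will prove
\begin{equation}\label{eq:ample}
 \Len(X)\ge6\pi+2-4\arcsin u-4\arcsin v-\tfrac45 .
\end{equation}
This also implies our claim, since $6\pi+2-\frac{12}5>4\pi+4$.

Suppose the endpoints of the two waists do not alternate around $X$. (We
include here the case of a shared endpoint.) Then $X$ consists of one lobe
of each waist and two further arcs, possibly degenerate. These two arcs and
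the two waists form a loop which links both $Y$ and $Z$, because $X$ links
neither. Applying Lemma~\ref{lem:neck} to this loop and to the two lobes
gives~\eqref{eq:ample}.

Otherwise the points $x,y,x',y'$ occur in this order and cut $X$ into arcs
$\alpha_1,\dots,\alpha_4$, of lengths $\ell_1,\dots,\ell_4$. The two waists
together with $\alpha_1$ and $\alpha_3$ form a loop. It is homologous to
the difference of the closed-up lobes $\alpha_1\alpha_2$ and
$\alpha_2\alpha_3$, so it links both $Y$ and $Z$. The same holds for the
loop formed by the waists with $\alpha_2$ and $\alpha_4$.

If one of the arcs, say $\alpha_1$, is shorter than $\frac25$, we write
\[
 \Len(X)=(\ell_1+\ell_2)+(\ell_4+\ell_1)+(\ell_1+\ell_3)-2\ell_1 .
\]
Lemma~\ref{lem:neck} bounds each of the three sums, and again we
get~\eqref{eq:ample}.

If no arc is this short, we trim length $\frac15$ from both ends of
$\alpha_1$ and $\alpha_3$, letting the chords slide along with the
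endpoints. Consider a point at arclength $s\le\frac15$ from an end of a
waist of length~$2a$. By Lemma~\ref{lem:waist} and (T2), it has moved at
most $s^2/(2\sigma)$ in the direction of the waist. Its squared distance
from the midpoint is therefore at most $a^2+as^2/\sigma+s^2\le r(a)^2$.
So the sliding chords have lengths at most $2r(u)<2$ and $2r(v)<2$, and the
linking numbers of the loop do not change. Lemma~\ref{lem:neck}(b) gives
\[
 \ell_1+\ell_3-\tfrac45\ge2\pi+2-2\arcsin r(u)-2\arcsin r(v).
\]
Adding the same inequality for $\ell_2+\ell_4$ completes the proof.
\end{proof}

\section{Lower Bounds for the Total Length}\label{sec:bounds}

If three congruent rings are built from our planar model, each encircling
the waist of the next, then $m=a$. Call the solution of this equation
$a_0$, and the corresponding angle $\beta_0$. The equation says
$\cos\beta_0-\sin\beta_0=\sigma/(1+\sigma)$, so $\sin2\beta_0$ is $\frac89$
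for $\sigma=\half$ and $\frac34$ for $\sigma=1$. A quarter of one ring then
has length
\[
 H:=h(a_0,a_0)=\frac\pi2+(1+\sigma)\beta_0 .
\]
Our goal is to show $\Len(L)\ge12H$.

A single component may well be shorter than $4H$. To keep track of what it
gains at the expense of its neighbors, we use the increasing concave
function
\[
 g(a):=\min\big\{k_-(a-a_0),\;k_+(a-a_0)\big\}.
\]
Here $k_-=\cos\beta_0$, while $k_+=0.57$ for $\sigma=\half$ and
$k_+=1/(a_0+1)$ for $\sigma=1$. Thus $g$ has slope $k_-$ to the left of
$a_0$ and slope $k_+$ to the right. The constants are as follows, rounded
to five places.
\[
\begin{array}{c|ccccccc}
\sigma & a_0 & \beta_0 & H & k_- & k_+ & g(\half) & g(w_*)\\ \hline
1/2 & 0.78078 & 0.54746 & 2.39198 & 0.85385 & 0.57 & -0.23974 & 0.08933\\
1   & 0.82288 & 0.42403 & 2.41886 & 0.91144 & 0.54858 & -0.29428 & 0.06288
\end{array}
\]
Consider the inequality
\[
 I(X,Y):\qquad \tfrac14\Len(X)\ge H+g\big(w(Y,Z)\big)-g\big(w(X,Y)\big).
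\]
When $I(A,B)$, $I(B,C)$ and $I(C,A)$ are added, the terms involving $g$
cancel.

\begin{lemma}\label{lem:potential}
\begin{itemize}
\item[(a)] If $w(X,Y)<w_*$, then $I(X,Y)$ holds. It is strict unless
$w(X,Y)=a_0$.
\item[(b)] If $w(X,Y)=w_*$ and $\Len(X)\ge2\pi+4w(Y,Z)$, then $I(X,Y)$
holds strictly.
\end{itemize}
\end{lemma}
\begin{proof}
Write $a=w(X,Y)$ and $a'=w(Y,Z)$, and let
\[
 \Delta:=\tfrac14\Len(X)-H-g(a')+g(a).
\]
Whenever we give a pair of numerical values, the first is for
$\sigma=\half$ and the second for $\sigma=1$.

In (b), since $a'-g(a')$ is increasing in $a'$, we have
\[
 \Delta\ge\tfrac\pi2+\half-g(\half)+g(w_*)-H\approx0.0079,\ 0.0091 .
\]

In (a), suppose that the first alternative of
Proposition~\ref{prop:waist} holds. Then
\[
 \Delta\ge\pi+\half-\arcsin a+g(a)-g(w_*)-H .
\]
The right side is concave in $a$. It exceeds $0.3$ at $a=\half$, and is
approximately $0.0342$, $0.0074$ at $a=w_*$. So $\Delta>0$.

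We may now assume $\Len(X)\ge4h(a,b)$ for some $b\ge a'$. Suppose first
that $a\ge a_0$. We can use \eqref{eq:support} with $k=k_-$. Since
$g(a')\le k_-(b-a_0)$, this gives
\[
 \Delta\ge(1+\sigma)\big[\beta-\beta_0-k_-(\sin\beta-\sin\beta_0)
   +k_+(\cos\beta-\cos\beta_0)\big].
\]
The right side is concave for $0\le\beta\le\beta_0$, because
$\tan\beta_0<k_+/k_-$. It vanishes at $\beta_0$. At the angle corresponding
to $a=w_*$, where $\cos\beta=\frac{23}{24}$, $\frac{31}{32}$, it is
approximately $0.0035$, $0.0140$. So it is positive for $a_0<a\le w_*$.

Next suppose $a\le a_0$ and $\sigma=\half$. Now we can use
\eqref{eq:support} with $k=k_+$, because
$\sigma/(a+\sigma)\le\half$ and $\cos\beta\ge\frac23$. Since
$g(a')\le k_+(b-a_0)$, we get
\[
 \Delta\ge\tfrac32\big[\beta-\beta_0-k_+(\sin\beta-\sin\beta_0)
   +k_-(\cos\beta-\cos\beta_0)\big].
\]
This is concave in $\beta$, because $\tan\beta\le\sqrt5/2<k_-/k_+$. It
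vanishes at $\beta_0$ and is approximately $0.0084$ when $a=\half$. So it
is positive for $\half\le a<a_0$.

Finally, suppose $a\le a_0$ and $\sigma=1$. Here $\rho=1$, so
$h(a,b)=\frac\pi2+\beta+\arcsin(b/2)$ for $b\le m$. Since $a_0\le m$, the
convex function $h(a,\cdot)$ has a supporting line at $a_0$ of slope
$(4-a_0^2)^{-1/2}=k_+$. That is,
$h(a,b)\ge\frac\pi2+\beta+\beta_0+k_+(b-a_0)$. Therefore
\[
 \Delta\ge\arccos\frac{a+1}2-\beta_0+k_-(a-a_0).
\]
This is concave in $a$, vanishes at $a_0$, and is approximately $0.0044$ at
$a=\half$. So it too is positive for $\half\le a<a_0$.
\end{proof}

We can now prove both lower bounds. We state them in the normalization of
the introduction.

\begin{theorem}\label{thm:main}
A link of Borromean type with unit thickness has length at least
\[
 12\pi+18\arcsin\tfrac89=57.407\ldots.
\]
If in addition its curvature is at most $\half$, then it has length at
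least
\[
 12\pi+24\arcsin\tfrac34=58.052\ldots.
\]
\end{theorem}
\begin{proof}
The two numbers are the two values of $24H$, so after rescaling we must
show $\Len(L)\ge12H$. This holds if the three inequalities $I(A,B)$,
$I(B,C)$, $I(C,A)$ are all true. It also holds if $I(B,A)$, $I(C,B)$,
$I(A,C)$ are all true. We assume that one inequality in each triple fails,
and show that then $\Len(L)>12H$.

Suppose $I(X,Y)$ fails. By Lemma~\ref{lem:potential}, $w(X,Y)=w_*$ and
$\Len(X)<2\pi+4w(Y,Z)$. Proposition~\ref{prop:perimeter} then shows that
\begin{equation}\label{eq:fail}
 \Len(X)\ge2\pi+4w(Z,Y)\qquad\text{and}\qquad w(Z,Y)<w_* .
\end{equation}
By Lemma~\ref{lem:potential} again, $I(X,Z)$ and $I(Z,Y)$ must both hold.
So the inequality that fails in the other triple is $I(Y,X)$.

After relabeling, then, $I(A,C)$ and $I(C,A)$ both fail. Thus
$w(A,C)=w(C,A)=w_*$. By \eqref{eq:fail}, the numbers $u:=w(B,C)$ and
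$v:=w(B,A)$ are less than $w_*$, and
\[
 \Len(A)+\Len(C)\ge4\pi+4u+4v .
\]
By symmetry we may take $u\le v$. We now estimate $\Len(B)$ in three ways,
assuming for a contradiction that $\Len(L)\le12H$.

First, Proposition~\ref{prop:perimeter} gives $\Len(B)\ge2\pi+4w_*$, so
\[
 u+v\le3H-\tfrac{3\pi}2-w_*<1.607 .
\]
Second, $I(B,C)$ gives $\frac14\Len(B)\ge H+g(w_*)-g(u)$. Since
$u-g(u)\ge\half-g(\half)$, this yields
\[
 v\le2H-\pi-g(w_*)-\half+g(\half)<0.84 .
\]
Third, Proposition~\ref{prop:two} gives
\[
 \Len(L)\ge8\pi+4+4F(u)+4F(v),\qquad\text{where } F(a):=a-E(a).
\]
The function $F$ is concave, with the following approximate values.
\[
\begin{array}{c|ccc}
\sigma & F(0.5) & F(0.767) & F(0.84)\\ \hline
1/2 & 0.0881 & -0.0129 & -0.0833\\
1   & 0.1095 & \phantom{-}0.0198 & -0.0416
\end{array}
\]
The first two estimates place $(u,v)$ in the quadrilateral with vertices
$(0.5,0.5)$, $(0.5,0.84)$, $(0.767,0.84)$ and $(0.8035,0.8035)$. The
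minimum of $F(u)+F(v)$ there is attained at a vertex. By the table and
concavity, it is attained at $(0.767,0.84)$. Hence $\Len(L)>28.74$ for
$\sigma=\half$, and $\Len(L)>29.04$ for $\sigma=1$. But $12H$ is less than
$28.71$ in the first case and less than $29.03$ in the second. This is the
desired contradiction.
\end{proof}

\section{The Unique Minimizer for Stiff Rope}

Take $\sigma=1$ and $a=a_0=(\sqrt7-1)/2$. Four copies of our planar model
form a closed curve $P$. It consists of convex arcs of the unit circles
around $(0,\pm a_0)$ and concave arcs of the unit circles around
$(\pm(a_0+1),0)$. Place $P$ in a coordinate plane of $\R^3$, and take its
images under cyclic permutation of the coordinates. After doubling in size,
this is the configuration $B_2$ of the Borromean rings from~\cite{CKS}. It
has unit thickness, curvature $\half$ and length $24H$. So the second bound
of Theorem~\ref{thm:main} is sharp.

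\begin{theorem}\label{thm:unique}
Among all links of Borromean type with unit thickness and curvature at most
$\half$, the configuration $B_2$ is the unique shortest, up to congruence.
\end{theorem}
\begin{proof}
Rescale as before, and suppose $\sigma=1$ and $\Len(L)=12H$. The proof of
Theorem~\ref{thm:main} shows that one of the two triples of inequalities
holds, necessarily with equality. After relabeling,
Lemma~\ref{lem:potential} gives
\[
 w(A,B)=w(B,C)=w(C,A)=a_0,
\]
and so each component has length $4H$.

Take any $B$-waist of $A$, with midpoint $o$ and direction $e$. Since
$4\pi+2-4\arcsin a_0>4H$, the proof of Proposition~\ref{prop:waist} shows
that the cone over $A$ from $o$ misses $C$. It also provides points
$q_1,q_2\in B$ with
\[
 |q_1|+|q_2|\ge2a_0,\qquad h(a_0,|q_1|)+h(a_0,|q_2|)\le2H .
\]
Apply \eqref{eq:support} with a slope $k$ strictly inside the allowed
range. The inequality is then strict for $b\ne m=a_0$, so
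$|q_1|=|q_2|=a_0$. Thus each of the four half-lobes in the first case of
Lemma~\ref{lem:lobe} has length exactly $H$.

Consider one of them, running from $x$ through $p$ to $t$. Equality in
\eqref{eq:cosines} forces $|p|=\rho=1$. Apply \eqref{eq:S} with $y=v=p$.
Since $S(\lambda)=1$ only for $\lambda=\frac\pi2-\beta_0$, this is the
latitude of $p$. Moreover, equality in \eqref{eq:S} means that the tangent
at arclength $s$ lies on the meridian through $p$, at latitude $s$. So the
initial arc is a unit circular arc as in the model, in a plane through $o$.

The arc from $p$ to $t$ has length equal to the angle $\omega(p)<\pi$ that
it subtends at $q$, and it stays outside the open unit ball around $q$. It
is therefore a great-circle arc on the boundary of that ball. Its plane
contains $q$ and $t$, and hence~$o$. None of the tangent lines at the
points $x$, $p$, $t$ passes through $o$, so the planes of consecutive arcs
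coincide. We conclude that $A$ is a copy of $P$ centered at $o$, and that
$q_1$ and $q_2$ are the centers of its convex arcs. Write $q_1=-q_2=a_0n$,
and let $\nu$ be a unit normal to the plane of $A$.

The punctures $q_1$ and $q_2$ were chosen in different classes, so the
chord $q_1q_2$ is $C$-essential. Its length is $2a_0$, so it is a $C$-waist
of $B$. Applying the argument above to this waist shows that $B$ is also a
copy of $P$ centered at $o$. Since $q_1$ is at distance exactly $1$ from a
whole arc of $A$, property (T1) forces the tangent of $B$ at $q_1$ to be
$\pm\nu$. So $B$ lies in the plane spanned by $n$ and $\nu$, with its waist
along $n$. In the same way, $C$ is a copy of $P$ centered at $o$ in the
plane spanned by $\nu$ and $e$, with its waist along~$\nu$. This is the
configuration~$B_2$.
\end{proof}

\section{Further Directions}

For ordinary rope, the ropelength of the Borromean rings now lies between
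$57.407$ and the length of $B_0$, about $58.006$. The exact problem is
still open.

\begin{conjecture}[Cantarella, Fu, Kusner, Sullivan and Wrinkle]
The configuration $B_0$ is tight.
\end{conjecture}

One can see where our estimate gives ground. When $\sigma=\half$, the
extremal curve for Lemma~\ref{lem:lobe} bends away from its waist so
sharply that it would run into the ring encircling that waist. We limit
this bending only through the curvature bound, in Lemma~\ref{lem:initial}.
For $\sigma=1$ the curvature bound is exactly what the encircling ring
would impose, and this is why our result is sharp there. In $B_0$, by
contrast, each ring bulges slightly at its tips to leave more room for the
waist inside it. To prove the conjecture by our method, one would need a
version of Lemma~\ref{lem:initial} that charges the encircling ring for
this bulge.

It would also be interesting to follow the minimizer as the rope becomes
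stiffer. We expect planar components to remain optimal for $\sigma$
slightly greater than $1$, and to give way to three nearly round, wavy
rings when $\sigma$ is large.

\end{document}
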